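\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The probability of nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in high dimensions almost all bipartite states are entangled and yet violate {\em no} Bell inequality, whatever the measurements. This follows from a determination of the rank at which random states stop being steerable.

Main result: Choose a state of $M_m(\mathbb C)\otimes M_n(\mathbb C)$ at random with rank parameter $r$, where each of $m,n$ is at most the $(2-\gamma)$th power of the other. Steering of the second factor by the first has a sharp threshold at
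$$
r=\frac{n^2}{2\log m},
$$
and the threshold is the same for projective and for general measurements. For $m=n$, the transition to Bell locality occurs between the orders $n^2/\log^3 n$ and $n^2/\log n$. For $N$ qubits it occurs at $r=(5/2)^N$, up to a factor of order $N\log N$. Thus almost all states of many qubits are nonlocal.
\end{abstract}
\maketitle

\section{Introduction}\label{S:in}

Let $K=\mathbb C^m$ and $H=\mathbb C^n$. A {\em measurement} is a finite family of positive operators with sum $\one$, and it is {\em projective} if the operators are projections. A state on $K\otimes H$ with density operator $\rho$ is called {\em local} if, for all finite lists of measurements $(A^x_a)_a$ on $K$ and $(B^y_b)_b$ on $H$, one can write
\begin{equation}\label{inEq1}
\tr\big(\rho\,(A^x_a\otimes B^y_b)\big)=\int p^x_a(\lambda)\,q^y_b(\lambda)\,d\mu(\lambda).
\end{equation}
Here $\mu$ is a probability measure, and $p^x_a,q^y_b$ are nonnegative functions with $\sum_ap^x_a=\sum_bq^y_b=1$. The local states are those that satisfy every Bell inequality. The state is called {\em unsteerable} if, for every finite list of measurements on $K$, one can write
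\begin{equation}\label{inEq2}
\tr_K\big(\rho\,(A^x_a\otimes\one)\big)=\int p^x_a(\lambda)\,\sigma(\lambda)\,d\mu(\lambda),
\end{equation}
where the ``hidden states" $\sigma(\lambda)$ are positive operators on $H$ \cite{wjd}. Separable states are unsteerable, and unsteerable states are local. Werner \cite{wern} found entangled states that are local for projective measurements, and Barrett \cite{barr} did the same for all measurements. Our purpose is to show that {\em this behavior is typical}, and to find where it sets in.

Arveson \cite{arv} introduced a probability measure $P^{r,\omega}$ on the states of rank at most $r$ that extend a given state $\omega$ of $\mathcal B(H)$, and asked how entanglement depends on $r$. We ask the same question about (\ref{inEq1}) and (\ref{inEq2}). It is convenient to work with the {\em random state of parameter $r$}, which is the restriction to $\mathcal B(K\otimes H)$ of a uniformly distributed pure state on $K\otimes H\otimes\mathbb C^r$. Its rank is $\min(r,mn)$. For $m\geq n$ and faithful $\omega$, it has exactly the same probability of being steerable as a state drawn from $P^{r,\omega}$ (Proposition \ref{gpProp1}).

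\begin{thm}\label{inThm1}
Fix $\gamma,\epsilon\in(0,1)$, and let $m,n\to\infty$ subject to
\begin{equation}\label{inEq3}
m\leq n^{2-\gamma},\qquad n\leq m^{2-\gamma}.
\end{equation}
The following hold for the random state of parameter $r$, with probability tending to $1$.
\begin{enumerate}
\item[(i)] If $r\geq(1+\epsilon)\,n^2/(2\log m)$, the state is unsteerable, hence local.
\item[(ii)] If $r\leq(1-\epsilon)\,n^2/(2\log m)$, the state is steerable, and projective measurements suffice to show it.
\end{enumerate}
\end{thm}

The value $r=mn$ gives normalized Lebesgue measure on the state space \cite{zs}. We deduce that the states that are both entangled and local fill a proportion of the state space that tends to $1$ as $m,n\to\infty$, with no restriction on the relative size of $m$ and $n$ (Corollary \ref{crCor1}). In the other direction, Theorem \ref{nlThm1} produces Bell violations. For $m=n$ the four transitions are located as follows.
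\begin{center}
\begin{tabular}{lll}
{\em property} & {\em typical for $r$ below} & \\
nonlocality & between $n^2/\log^3n$ and $n^2/\log n$ & Theorems \ref{nlThm1}, \ref{inThm1}\\
steerability & $n^2/(2\log n)$ & Theorem \ref{inThm1}\\
nonpositive partial transpose & $4n^2$ & \cite{aub}\\
entanglement & $n^3$, up to logarithms & \cite{asy}
\end{tabular}
\end{center}
The first line leaves a gap of order $\log^2n$, which we have not closed.

Three phenomena known from special examples also turn out to be typical in suitable ranges. They are one-way steering, steering by states with positive partial transpose (both in Corollary \ref{crCor2}), and nonlocality of tensor powers of a local state (Corollary \ref{nlCor1}). Finally, Theorem \ref{mqThm1} shows that for many qubits Lebesgue measure falls on the other side of the transition.

\begin{rem}[Terminology and conventions]
We identify states with density operators. For self-adjoint $X,Y$ we write $\langle X,Y\rangle=\tr XY$. The Hilbert--Schmidt norm is $|X|$ and the operator norm is $\|X\|$. For a unit vector $e$ we put $\hat e=ee^*$. A standard Gaussian vector $z$ in a complex space is circularly symmetric with $\E zz^*=\one$. Logarithms are natural. An event is {\em typical} if its probability tends to $1$. The letters $c,C$ denote positive constants that depend at most on $\gamma$ and $\epsilon$.
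\end{rem}

\begin{rem}[Literature and related results]
Arveson's bound for almost sure entanglement was improved in \cite{rw}, \cite{ws}. The smallness of the volume of separable states is studied in \cite{asVol}. Thresholds in $r$ are known for separability \cite{asy} and for several entanglement criteria \cite{aub}, \cite{an}. We know of no earlier threshold theorem for locality or steering.

Local models in high dimension have mostly been built from symmetry, as for Werner and isotropic states and mixtures with white noise \cite{wern}, \cite{barr}, \cite{alm}, \cite{wjd}; see \cite{zc26} for recent work on Werner states. The logarithm gained by choosing the best of $m$ outcomes already occurs in \cite{alm} and \cite{wjd}, for projective measurements. Steering of random two-qubit states is studied numerically in \cite{acvl}, and Bell violations of random multipartite pure states are bounded in \cite{do}. Averaging a Bell expression over all settings, with the state's own correlations as coefficients, is an idea of \.Zukowski \cite{zuk}.
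\end{rem}

Here is the idea of the proof of Theorem \ref{inThm1}. A rank one outcome $\hat e$ on $K$ leaves $H$ in a state proportional to $\one+\Delta(\hat e)$. For a random state, the operators $\Delta(\hat e)$ have very small operator norm and Hilbert--Schmidt norm close to $n/\sqrt r$. They are nearly orthogonal when the vectors $e$ are. Along such directions a random pure hidden state looks like a standard Gaussian vector. A choice among $m$ outcomes can shift the mean of a Gaussian vector by about $\sqrt{2\log m}$ and no more, so the critical equation is $n/\sqrt r=\sqrt{2\log m}$.

The main work is to turn this approximation into the exact identity (\ref{inEq2}) for every measurement at once. That is done in Section \ref{S:hs}, by a criterion that involves no randomness in the state. Section \ref{S:lm} gives necessary conditions for locality and unsteerability, and Section \ref{S:cs} contains the random matrix estimates. The standard facts we use about Gaussian measures are listed in an appendix.

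\section{Gaussian parameterization of states}\label{S:gp}

Let $g_1,\dots,g_r$ be independent standard Gaussian vectors in $K\otimes H$, and set
$$
W=\frac1r\sum_{j=1}^rg_jg_j^*,\qquad B=\frac1m\tr_KW.
$$
The random state of parameter $r$ has the distribution of $W/\tr W$.

We recall the definition of $P^{r,\omega}$ for $m\geq n$ and a faithful state $\omega$ with density $\Omega$. Let $\xi=\sum_ie_i\otimes e_i\in H\otimes H$, where $(e_i)$ is the usual basis. Choose operators $v_j:H\to K$ with $\sum_{j=1}^r v_j^*v_j=\one$, according to the probability measure on isometries $H\to K^{\oplus r}$ that is invariant under the unitary group of $K^{\oplus r}$. Then $P^{r,\omega}$ is the distribution of $\sum_j\zeta_j\zeta_j^*$, where $\zeta_j=(v_j\otimes\Omega^{1/2})\xi$. This makes sense for every $r\geq1$.

\begin{prop}\label{gpProp1}
$P^{r,\omega}$ is the distribution of
\begin{equation}\label{gpEq1}
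\frac1m(\one\otimes\Omega^{1/2}B^{-1/2})\,W\,(\one\otimes B^{-1/2}\Omega^{1/2}).
\end{equation}
This state satisfies (\ref{inEq2}) for a given list of measurements iff $W/\tr W$ does. Hence for $m\geq n$, Theorem \ref{inThm1} applies to $P^{r,\omega}$ for every faithful $\omega$.
\end{prop}

\begin{proof}
Write $g_j=(a_j\otimes\one)\xi$, so that the $a_j:H\to K$ are independent Gaussian matrices. The transpose of $\sum_ja_j^*a_j$ is $rmB$. The operators $v_j=a_j(\sum_ka_k^*a_k)^{-1/2}$ form an isometry with invariant distribution, and $(v_j\otimes\one)\xi=(\one\otimes(rmB)^{-1/2})g_j$. This gives (\ref{gpEq1}). For the second assertion, which is a known invariance \cite{quin}, note that replacing $\rho$ by $(\one\otimes T)\rho(\one\otimes T^*)$ and $\sigma(\lambda)$ by $T\sigma(\lambda)T^*$ preserves (\ref{inEq2}).
\end{proof}

We will test a bipartite state against the operator $W-\one$. The following lemma gives the value of that test on the random state itself.

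\begin{lem}\label{gpLem1}
Let $mn\to\infty$. Typically $|W-\one|=(1+o(1))\,mn/\sqrt r$. If $r\leq(mn)^2$, then typically
\begin{equation}\label{gpEq2}
\langle W-\one,\,W/\tr W\rangle=(1+o(1))\,\frac{mn}r.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{aEq1}), $\E\langle W-\one,T\rangle^2=|T|^2/r$ for self-adjoint $T$. Hence $\E|W-\one|^2=(mn)^2/r$, and $\tr(W-\one)$ has mean zero and variance $mn/r$. As a function of the matrix $G$ with columns $g_j$, the quantity $|W-\one|$ has gradient of length at most $2\|G\|/r$. By (G1) and (G2) of the appendix its variance is at most $C(mn+r)/r^2=o((mn)^2/r)$. This proves the first assertion. The second follows because $\langle W-\one,W\rangle=|W-\one|^2+\tr(W-\one)$.
\end{proof}

\section{Operators associated with local models}\label{S:lm}

In this section we show that a local state is a convex combination of product operators whose factors, though not positive, have only logarithmic size. Let $u_1,\dots,u_m$ be the columns of a Haar distributed unitary matrix, where $m\geq2$. For self-adjoint $X$ on $\mathbb C^m$ put
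$$
h_m(X)=(m+1)\,\E\max_i\langle X,\hat u_i\rangle-\tr X,
$$
and let $\mathcal A_m$ be the compact convex set with support function $h_m$. Its elements have trace $1$, since $h_m(\pm\one)=\pm1$. Locality for $N$ tensor factors is defined as in (\ref{inEq1}), with $N$ factors under the integral.

\begin{prop}\label{lmProp1}
If a state on $\mathbb C^{m_1}\otimes\cdots\otimes\mathbb C^{m_N}$ is local for projective measurements, then it is a convex combination of operators $\alpha_1\otimes\cdots\otimes\alpha_N$ with $\alpha_k\in\mathcal A_{m_k}$.

If a state on $K\otimes H$ is unsteerable for projective measurements, then it is a convex combination of operators $\alpha\otimes\hat f$, with $\alpha\in\mathcal A_m$ and $f$ a unit vector of $H$.
\end{prop}

\begin{proof}
For a probability measure $\nu$ on $U(m)$, define
$$
\Theta_\nu(X)=\int\sum_i\langle X,\hat u_i\rangle\big((m+1)\hat u_i-\one\big)\,d\nu(u).
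$$
Let $\mathcal A_\nu$ be defined like $\mathcal A_m$, with $\nu$ in place of Haar measure. For Haar measure $\Theta_\nu$ is the identity, because $\E\langle X,\hat u_1\rangle\hat u_1=(X+(\tr X)\one)/(m(m+1))$.

Now choose a finitely supported $\nu$ at each site, and take a local model for the bases in the supports. Applying the tensor product of the maps $\Theta_\nu$ to the state gives $\int\alpha_1(\lambda)\otimes\cdots\otimes\alpha_N(\lambda)\,d\mu(\lambda)$, where each factor has the form
$$
\alpha(\lambda)=\int\sum_ip^u_i(\lambda)\big((m+1)\hat u_i-\one\big)\,d\nu(u)\ \in\ \mathcal A_\nu.
$$
Let each $\nu$ tend weakly to Haar measure. Then $\Theta_\nu$ tends to the identity, and $\mathcal A_\nu\to\mathcal A_m$ in the Hausdorff metric because the support functions converge. The convex hull of a compact set is compact, so the first assertion follows. For the second, apply $\Theta_\nu$ on $K$ only, use (\ref{inEq2}), and decompose the hidden states into pure ones.
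\end{proof}

\begin{lem}\label{lmLem1}
For all self-adjoint $X$ on $\mathbb C^m$,
\begin{equation}\label{lmEq1}
h_m(X)\leq(1+1/m)\sqrt{2\log m}\;|X|+5\log m\;\|X\|.
\end{equation}
\end{lem}

\begin{proof}
Write $X=X_0+x\one$ with $\tr X_0=0$. Then $|X_0|\leq|X|$, $\|X_0\|\leq2\|X\|$, and
$$
h_m(X)=x+(1+1/m)\,\E\max_i\eta_i,\qquad\text{where }\eta_i=m\langle X_0,\hat u_i\rangle.
$$
If $z$ is a standard Gaussian vector in $\mathbb C^m$, then $\eta_i$ is distributed as the conditional expectation of $z^*X_0z$ given the direction of $z$. By Jensen's inequality, $\eta_i$ satisfies the bound (\ref{aEq3}) with $X_0$ in place of $X$. So (G4) gives $\E\max_i\eta_i\leq\sqrt{2\log m}\,|X_0|+\log m\,\|X_0\|$. Since $1+3\log m\leq5\log m$, (\ref{lmEq1}) follows.
\end{proof}

Let $\mathcal B_2$ and $\mathcal B_1$ denote the unit balls of the Hilbert--Schmidt and trace norms on self-adjoint operators. Comparing support functions, we obtain
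\begin{equation}\label{lmEq2}
\mathcal A_m\subseteq\mathcal C_m:=3\sqrt{\log m}\;\mathcal B_2+5\log m\;\mathcal B_1.
\end{equation}

\section{Construction of hidden states}\label{S:hs}

Throughout this section $z$ is a standard Gaussian vector in $H$ and $U=zz^*-\one$. The hidden state will always be $zz^*/n$.

\begin{defn}\label{hsDef1}
Fix finitely many positive weights $w_a$ with sum $1$. A family $(Y_a)$ of self-adjoint operators on $H$ is {\em centered} if $\sum_aw_aY_a=0$. It is {\em realizable} if there are measurable functions $p_a(z)\geq0$ with $\sum_ap_a=1$ and
$$
\E\,p_a(z)\,zz^*=w_a(\one+Y_a)\qquad\text{for all }a.
$$
\end{defn}

The realizable families are centered, and they form a convex set.

Let $\rho$ be a state on $K\otimes H$ whose restriction to $\mathcal B(H)$ is the tracial state. Define a linear map $\Delta$, which satisfies $\Delta(\one)=0$, by
\begin{equation}\label{hsEq1}
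\tr_K\big(\rho\,(X\otimes\one)\big)=\frac1{mn}\big((\tr X)\one+\Delta(X)\big).
\end{equation}
Every measurement on $K$ is obtained by merging outcomes of one of the form
\begin{equation}\label{hsEq2}
A_a=m\,w_a\,\hat e_a,\qquad\sum_aw_a\hat e_a=\frac1m\one.
\end{equation}
Hence {\em $\rho$ is unsteerable if $(\Delta(\hat e_a))$ is realizable whenever (\ref{hsEq2}) holds.}

We first treat small families, using the familiar dual form of Khintchine's inequality. This will later serve to remove the errors of an approximate model.

\begin{lem}\label{hsLem1}
A centered family with $|Y_a|\leq1/12$ for all $a$ is realizable.
\end{lem}

\begin{proof}
Let $X$ be self-adjoint and $V=\langle X,U\rangle=z^*Xz-\tr X$. H\"older's inequality and (\ref{aEq1}) give
$$
|X|/3\leq(\E V^2)^{3/2}(\E V^4)^{-1/2}\leq\E|V|\leq2\,\E|z^*Xz|.
$$
So $z^*Xz\mapsto\langle X,Y_a\rangle$ is a functional of norm at most $6|Y_a|\leq1/2$ on a subspace of real $L^1$. By the Hahn--Banach theorem there is a real function $\phi_a$, bounded by $1/2$, with $\E\,\phi_a(z)zz^*=Y_a$. Take $p_a=w_a(1+\phi_a-\sum_bw_b\phi_b)$.
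\end{proof}

The next result enlarges the admissible norm from a constant to nearly $\sqrt{2\log m}$. Its proof uses a truncated second moment argument of the kind known from the random energy model \cite{derr}.

\begin{thm}\label{hsThm1}
For $\gamma,\epsilon\in(0,1)$ there is an integer $m_0$ with the following property. Let $m\geq m_0$, let $n$ be arbitrary, and let $\rho$ and $\Delta$ be as in (\ref{hsEq1}). Suppose that for some $\kappa$ with $0\leq\kappa\leq2(1-\epsilon)\log m$, and all unit vectors $e,f\in K$,
\begin{equation}\label{hsEq3}
\|\Delta(\hat e)\|\leq m^{-\gamma},\qquad
\big|\langle\Delta(\hat e),\Delta(\hat f)\rangle-\kappa\langle\hat e,\hat f\rangle\big|\leq m^{-\gamma}.
\end{equation}
Then $\rho$ is unsteerable.
\end{thm}

\begin{proof}
Fix a measurement (\ref{hsEq2}). Call a quantity {\em negligible} if it is bounded in absolute value by $Cm^{-c}$, uniformly in $n$, the measurement, and the indices involved. We write $\approx$ for equality up to a negligible term. Multiplication by a fixed power of $\log m$ preserves negligibility.

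Put $\delta=\epsilon/2$, fix $\theta>1$ with $\theta^2(1-\epsilon)<1-\delta$, and set $X_a=\theta\Delta(\hat e_a)$. For large $m$ we have $|X_a|^2\leq2(1-\delta)\log m$. It suffices to find a realizable family $(Y_a)$ with $|Y_a-X_a|$ negligible. Indeed, the centered family $Y_a'=(X_a-Y_a)/(\theta-1)$ is then realizable by Lemma \ref{hsLem1}, and so is the convex combination
$$
\Delta(\hat e_a)=\theta^{-1}Y_a+(1-\theta^{-1})Y_a'.
$$

{\em Step 1: likelihood ratios.} Call $a$ and $b$ {\em neighbors} if $\langle\hat e_a,\hat e_b\rangle>m^{-\delta/4}$. Each index is its own neighbor. Since $\sum_bw_b\langle\hat e_a,\hat e_b\rangle=1/m$,
\begin{equation}\label{hsEq4}
\sum_{b\text{ a neighbor of }a}w_b\leq m^{-1+\delta/4}.
\end{equation}
If $a,b$ are not neighbors, then $\langle X_a,X_b\rangle$ is negligible by (\ref{hsEq3}).

Let $\Lambda(X)=\log\E e^{\langle X,U\rangle}$ and
$$
\ell_a=\exp\big(\langle X_a,U\rangle-\Lambda(X_a)\big),
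$$
and write $\E_aF=\E\,\ell_aF$. Under $\E_a$ the vector $z$ is Gaussian with covariance $(\one-X_a)^{-1}$. Consider at most three indices $a_j$, no two of them neighbors, and exponents $s_j\in[0,2]$. By (\ref{aEq2}) and (\ref{hsEq3}),
\begin{equation}\label{hsEq5}
\log\E\prod_j\ell_{a_j}^{s_j}=\Lambda\Big(\sum_js_jX_{a_j}\Big)-\sum_js_j\Lambda(X_{a_j})
\approx\sum_j\frac{s_j^2-s_j}2\,|X_{a_j}|^2.
\end{equation}

{\em Step 2: truncation.} Let $T=m^{1-\delta/2}$ and $f_b=\min(\ell_b,T)$. With $s=\delta/2$ we have $\ell_b-f_b\leq T^{-s}\ell_b^{1+s}$. By (\ref{hsEq5}), both $\E(\ell_b-f_b)$ and, if $b$ is not a neighbor of $a$, $\E_a(\ell_b-f_b)$ are at most
$$
C\,m^{s(1+s)(1-\delta)-s(1-\delta/2)}=C\,m^{-\delta^3/4}.
$$
In particular $\E f_b\approx1$, and $\E_af_b\approx\E_a\ell_b\approx1$ when $a,b$ are not neighbors.

{\em Step 3: the normalizing sum.} Let $S=\sum_bw_bf_b$. We claim that $\E_a(S-1)^2$ is negligible for every $a$. By (\ref{hsEq4}), the neighbors of $a$ contribute at most $Tm^{-1+\delta/4}=m^{-\delta/4}$ to $S$, for every $z$. Let $S'$ be the sum over the remaining indices. By Step 2, $\E_aS'\approx1$.

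Now expand $\E_aS'^2=\sum_{b,b'}w_bw_{b'}\E_af_bf_{b'}$. If $b,b'$ are not neighbors of each other, then $\E_af_bf_{b'}\leq\E\,\ell_a\ell_b\ell_{b'}\approx1$ by (\ref{hsEq5}). For the other pairs use $f_{b'}\leq T$ and (\ref{hsEq4}); they contribute at most $m^{-\delta/4}\E_aS'$ in total. Thus $\E_aS'^2$ exceeds $1$ by at most a negligible amount, and the claim follows.

{\em Step 4: the response functions.} The functions $q_a=f_a/\max(S,1)$ satisfy $0\leq q_a\leq\ell_a$ and $\sum_aw_aq_a\leq1$. Moreover
$$
0\leq1-\E q_a\leq\E(\ell_a-f_a)+\E_a|S-1|,
$$
so that $\eta=\max_a(1-\E q_a)$ is negligible. After multiplying each $q_a$ by a constant not exceeding $1$, we may assume that $\E q_a=1-\eta$ for all $a$. Then $R=1-\sum_aw_aq_a$ takes values in $[0,1]$ and has mean $\eta$. Put
$$
p_a=w_a(q_a+R).
$$
These functions are nonnegative, their sum is $1$, and $\E p_a=w_a$. They therefore realize the family $Y_a=\E(q_a+R)U$.

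It remains to estimate the three terms of
$$
Y_a-X_a=(\E_aU-X_a)-\E(\ell_a-q_a)U+\E RU.
$$
The first is $X_a^2(\one-X_a)^{-1}$, whose norm $|\cdot|$ is at most $2\|X_a\|\,|X_a|$ and so is negligible. For the others, let $X$ be self-adjoint with $|X|=1$, and write $\Sigma=(\one-X_a)^{-1}$. Then
$$
\E_a\langle X,U\rangle^2=\tr(X\Sigma X\Sigma)+\langle X,\Sigma-\one\rangle^2\leq4+4|X_a|^2\leq C\log m.
$$
Since $0\leq\ell_a-q_a\leq\ell_a$ and $0\leq R\leq1$, the Schwarz inequality gives
$$
|\E(\ell_a-q_a)\langle X,U\rangle|\leq\sqrt{C\eta\log m},\qquad|\E R\langle X,U\rangle|\leq\sqrt\eta.
$$
Hence $|Y_a-X_a|$ is negligible, as required.
\end{proof}

\section{Properties of the conditional states}\label{S:cs}

We return to the random operator $W$. Define $\Delta_0$ and its adjoint $\Delta_0^*$ by
$$
\langle\Delta_0(X),Y\rangle=\langle X,\Delta_0^*(Y)\rangle=\langle W-\one,X\otimes Y\rangle.
$$
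Thus $\Delta_0(X)=\tr_K(W(X\otimes\one))-(\tr X)\one$, and by (\ref{aEq1}),
\begin{equation}\label{csEq1}
\E|\Delta_0(X)|^2=\kappa|X|^2,\qquad\text{where }\kappa=n^2/r.
\end{equation}

For a compact set $\mathcal X$ of self-adjoint operators, let $\rad\mathcal X=\max_{X\in\mathcal X}|X|$ and $w(\mathcal X)=\E\max_{X\in\mathcal X}\langle X,\Gamma\rangle$, where $\Gamma$ is a standard real Gaussian vector in the space of self-adjoint operators. On $\mathbb C^m$ we have $w(\mathcal B_2)\leq m$ and, by (G2), $w(\mathcal B_1)\leq C\sqrt m$. Consequently
\begin{equation}\label{csEq2}
w(\mathcal C_m)\leq Cm\sqrt{\log m},\qquad\rad\mathcal C_m\leq10\log m.
\end{equation}
Our first estimate is a version of Chevet's inequality for $W$.

\begin{lem}\label{csLem1}
For all $m,n,r$ and all compact sets $\mathcal X$, $\mathcal Y$,
$$
\E\max_{X\in\mathcal X,\,Y\in\mathcal Y}\langle W-\one,X\otimes Y\rangle
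\leq C\,\frac{\sqrt{r+m+n}}r\,\big(w(\mathcal X)\rad\mathcal Y+w(\mathcal Y)\rad\mathcal X\big).
$$
\end{lem}

\begin{proof}
Let $(h_j)$ be an independent copy of $(g_j)$. By Jensen's inequality, the left side does not decrease when $\one$ is replaced by $r^{-1}\sum_jh_jh_j^*$. The pair $((g+h)/\sqrt2,(g-h)/\sqrt2)$ has the same distribution as $(g,h)$. Hence the left side is at most $(2/r)\,\E\max Z(X,Y)$, where
$$
Z(X,Y)=\Re\sum_jg_j^*(X\otimes Y)h_j.
$$
Let $M^2$ be the maximum of $\sum_j|h_j^*(e\otimes f)|^2$ over unit vectors $e,f$. The operator $X^2\otimes Y^2$ is a positive combination of operators $\hat e\otimes\hat f$ with total weight $|X|^2|Y|^2$, so
$$
\sum_j\|(X\otimes Y)h_j\|^2\leq M^2|X|^2|Y|^2.
$$
Condition on $h$, and write $X\otimes Y-X'\otimes Y'=(X-X')\otimes Y+X'\otimes(Y-Y')$. We find that $Z$ is a Gaussian process whose increments have variance at most
$$
M^2\big(|X-X'|^2(\rad\mathcal Y)^2+|Y-Y'|^2(\rad\mathcal X)^2\big).
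$$
By (G3), its expected maximum is at most $M(w(\mathcal X)\rad\mathcal Y+w(\mathcal Y)\rad\mathcal X)$. Finally, $\E M\leq C\sqrt{r+m+n}$ by (G2).
\end{proof}

The second estimate says that $\Delta_0$ is nearly a multiple of an isometry on operators of rank at most two. The argument is of Dvoretzky--Milman type; compare \cite{asw}.

\begin{lem}\label{csLem2}
Assume (\ref{inEq3}) and $r\geq n^2/\log^2m$. Typically, for all unit vectors $e,f\in K$,
\begin{equation}\label{csEq3}
\|\Delta_0(\hat e)\|\leq m^{-c}\sqrt\kappa,\qquad
\big|\langle\Delta_0(\hat e),\Delta_0(\hat f)\rangle-\kappa\langle\hat e,\hat f\rangle\big|\leq m^{-c}\kappa.
\end{equation}
The same holds for $\Delta_0^*$ and unit vectors of $H$, with $m^2/r$ in place of $\kappa$.
\end{lem}

\begin{proof}
We use only (\ref{inEq3}) and the inequality $r\geq(m+n)\log^2(mn)$, which holds for large $m$. These are symmetric in $m$ and $n$, so it is enough to treat $\Delta_0$.

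Lemma \ref{csLem1} with $\mathcal X=\mathcal B_1$ and $\mathcal Y=\mathcal B_1$ gives $\E\max_e\|\Delta_0(\hat e)\|\leq C\sqrt{(m+n)/r}$. This is at most $Cn^{-\gamma/2}\sqrt\kappa$, so the first inequality follows from Markov's inequality.

For the second, fix a self-adjoint $X$ of rank at most $2$ with $|X|=1$ and eigenvalues $x_1,x_2$. Then
$$
\Delta_0(X)=\sum_{i=1}^2x_i\,(r^{-1}G_iG_i^*-\one),
$$
where $G_1,G_2$ are independent $n\times r$ standard Gaussian matrices. The function $F=|\Delta_0(X)|$ has gradient of length at most $2\max_i\|G_i\|/r$. By (G1) and (G2) its variance is at most $C/r$, and $\E F^2=\kappa$ by (\ref{csEq1}). So $|F-\sqrt\kappa|\leq C/\sqrt r$ with probability at least $9/10$.

On the convex set where $\max_i\|G_i\|\leq3\sqrt r$, the function $F$ has Lipschitz constant at most $6/\sqrt r$. The complement of this set has probability at most $2e^{-cr}$. Extend $F$ from the set to the whole space with the same Lipschitz constant. The median of the extension lies within $C/\sqrt r$ of $\sqrt\kappa$, and (G1) gives
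$$
\mathbb P\big(|F-\sqrt\kappa|>\sqrt{m/r}\,\log m\big)\leq Ce^{-cm\log^2m}.
$$

The set of operators $X$ under consideration has an $m^{-2}$-net with at most $e^{Cm\log m}$ elements, so typically the exceptional event occurs at no point of the net. Also $|\Delta_0(X')|\leq|W-\one|\,|X'|\leq2m\sqrt\kappa\,|X'|$ for every $X'$, typically, by Lemma \ref{gpLem1}. Therefore
$$
\big|\,|\Delta_0(X)|-\sqrt\kappa\,|X|\,\big|\leq\Big(\frac{\sqrt m\,\log m}n+\frac2m\Big)\sqrt\kappa\,|X|
$$
for all $X$ of rank at most $2$. By (\ref{inEq3}) the factor in parentheses is at most $m^{-c}$. Apply this to $X=\hat e\pm\hat f$ and polarize.
\end{proof}

\section{The critical rank for steering}\label{S:cr}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{inThm1}]
(i) Here $\kappa\leq2(1+\epsilon)^{-1}\log m$. Since $B-\one=\Delta_0(\one)/m$, formula (\ref{csEq1}) gives $\E|B-\one|^2=\kappa/m$. So typically $|B-\one|\leq m^{-1/4}$. The state
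$$
\rho=\frac1{mn}(\one\otimes B^{-1/2})\,W\,(\one\otimes B^{-1/2})
$$
restricts to the tracial state of $\mathcal B(H)$, and its map (\ref{hsEq1}) satisfies
\begin{equation}\label{crEq1}
\Delta(\hat e)=B^{-1/2}\big(\Delta_0(\hat e)-(B-\one)\big)B^{-1/2}.
\end{equation}
By (\ref{csEq3}), $|\Delta_0(\hat e)|\leq C\sqrt{\log m}$, and hence $|\Delta(\hat e)-\Delta_0(\hat e)|\leq Cm^{-1/4}\sqrt{\log m}$. Thus (\ref{csEq3}) implies (\ref{hsEq3}) with some fixed positive exponent, and Theorem \ref{hsThm1} shows that $\rho$ is unsteerable. So is $W/\tr W$, by the invariance noted in the proof of Proposition \ref{gpProp1}.

(ii) Suppose that $W/\tr W$ is unsteerable for projective measurements. Outside an event of probability $o(1)$, Proposition \ref{lmProp1} and (\ref{gpEq2}) give
\begin{equation}\label{crEq2}
(1+o(1))\,\frac{mn}r\leq\max_{\alpha\in\mathcal A_m,\,f}\langle W-\one,\alpha\otimes\hat f\rangle=\max_fh_m(\Delta_0^*(\hat f)).
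\end{equation}
We show that (\ref{crEq2}) typically fails.

If $r\geq n^2/\log^2m$, then by Lemmas \ref{lmLem1} and \ref{csLem2} the right side is typically at most $(1+o(1))\sqrt{2\log m}\;m/\sqrt r$. By hypothesis this is at most $(\sqrt{1-\epsilon}+o(1))\,mn/r$.

If $r<n^2/\log^2m$, then $\sqrt{r+m+n}\leq2n/\log m$ for large $m$. Apply Lemma \ref{csLem1} with $\mathcal X=\mathcal C_m$ and $\mathcal Y=\mathcal B_1$. By (\ref{lmEq2}) and (\ref{csEq2}), the right side of (\ref{crEq2}) is bounded by a nonnegative variable of expectation at most
$$
\frac{Cn}{r\log m}\big(m\sqrt{\log m}+\sqrt n\,\log m\big)=o(mn/r).
$$
Markov's inequality completes the proof.
\end{proof}

\begin{cor}\label{crCor1}
With respect to Lebesgue measure on the state space of $M_m(\mathbb C)\otimes M_n(\mathbb C)$, the proportion of states that are both entangled and local tends to $1$ as $\min(m,n)\to\infty$.
\end{cor}

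\begin{proof}
We may assume $m\geq n$, and we take $r=mn$. If $m\leq n^{3/2}$, locality follows from Theorem \ref{inThm1}(i). If $m>n^{3/2}$, Lemma \ref{csLem1} with $\mathcal X=\mathcal B_1$ and $\mathcal Y=\mathcal B_2$ gives
$$
\E\max_e|\Delta_0(\hat e)|\leq C(\sqrt m+n)/\sqrt{mn}\to0.
$$
The operator $B-\one$ is an average of operators $\Delta_0(\hat e)$. So by (\ref{crEq1}) we typically have $\max_e|\Delta(\hat e)|\leq1/12$, and Lemma \ref{hsLem1} shows that the state is unsteerable.

Typical entanglement is known for $m=n$ \cite{asVol}, and in general it can be seen as follows. By Lemma \ref{csLem1}, the maximum of $|\langle W-\one,\sigma\rangle|$ over separable states $\sigma$ has expectation at most $C/\sqrt n$. By (\ref{gpEq2}), $\langle W-\one,W/\tr W\rangle$ is typically close to $1$.
\end{proof}

The first examples of states that can be steered in only one direction, and of steerable states with positive partial transpose, appear in \cite{bvqb}, \cite{quin} and in \cite{mggh} respectively. When the factors have different sizes, random states have both properties.

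\begin{cor}\label{crCor2}
Let $m\to\infty$ with $m\leq n\leq m^{2-\gamma}$, and suppose that
$$
100\,mn\leq r\leq(1-\epsilon)\frac{n^2}{2\log m}.
$$
Typically, the random state of parameter $r$ has positive partial transpose and is steerable by measurements on $K$, but is not steerable by any measurements on $H$.
\end{cor}

\begin{proof}
Since $r\geq m^2$, the assertions about steering follow from Theorem \ref{inThm1}, applied in both directions. For a unit vector $\psi\in K\otimes H$, the partial transpose $T$ of $\hat\psi$ satisfies $\|T\|\leq|T|=1$. Apply (\ref{aEq4}) with $u=5mn$ to the points of a $\frac14$-net of the unit sphere that has at most $9^{2mn}$ elements. Typically, the partial transpose of $W-\one$ then has operator norm at most $2(\sqrt{1/10}+1/20)<1$.
\end{proof}

\section{Nonlocal states of small rank}\label{S:nl}

The test $W-\one$ also detects nonlocality, for somewhat smaller values of $r$.

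\begin{thm}\label{nlThm1}
Let $n\to\infty$ with $n\leq m\leq n^{2-\gamma}$, and let $r=o(n^2/\log^3n)$. Typically, the random state of parameter $r$ violates a Bell inequality with projective measurements. The same is true for $P^{r,\tau}$, where $\tau$ is the tracial state of $\mathcal B(H)$.
\end{thm}

\begin{proof}
Let $\beta$ be the maximum of $\langle W-\one,X\otimes Y\rangle$ over $X\in\mathcal C_m$ and $Y\in\mathcal C_n$. By Lemma \ref{csLem1} and (\ref{csEq2}),
$$
\E\beta\leq C\,\frac{\sqrt{r+m}}r\;m\log^{3/2}n=o(mn/r).
$$
By Proposition \ref{lmProp1} and (\ref{lmEq2}), every state $\rho$ that is local for projective measurements satisfies $\langle W-\one,\rho\rangle\leq\beta$. By (\ref{gpEq2}), the state $W/\tr W$ typically does not.

Next let $\rho$ be the state (\ref{gpEq1}) with $\Omega=\one/n$, so that $W/(mn)=(\one\otimes B^{1/2})\rho(\one\otimes B^{1/2})$. We have $B^{1/2}\mathcal C_nB^{1/2}\subseteq\|B\|\,\mathcal C_n$. Hence if $\rho$ is local for projective measurements, then $\langle W-\one,W/(mn)\rangle\leq\|B\|\beta$. Now $B=GG^*/(mr)$ for an $n\times mr$ standard Gaussian matrix $G$, so $\|B\|\leq9$ typically, by (G2). Since $\tr W=(1+o(1))mn$, this again contradicts (\ref{gpEq2}).
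\end{proof}

Palazuelos \cite{pal} discovered that a tensor power of a local state can be nonlocal; see also \cite{cabv}. Just beyond the steering threshold this is the rule, and five copies are enough.

\begin{cor}\label{nlCor1}
Let $m=n\to\infty$ and $r=\lceil n^2/\log n\rceil$. Typically, the random state $\rho$ of parameter $r$ is local, while $\rho^{\otimes5}$ is a nonlocal state on $K^{\otimes5}\otimes H^{\otimes5}$.
\end{cor}

\begin{proof}
Locality follows from Theorem \ref{inThm1}(i). Let $\|\cdot\|_\pi$ be the projective tensor norm formed from the Hilbert--Schmidt norms on the two factors. It is the trace norm of the associated map between the two real Hilbert spaces (the realignment norm, see \cite{an}), so $\|\rho^{\otimes5}\|_\pi=\|\rho\|_\pi^5$. By Proposition \ref{lmProp1} and (\ref{csEq2}), a local state on $\mathbb C^d\otimes\mathbb C^d$ has $\|\cdot\|_\pi\leq100\log^2d$.

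Now $\langle W-\one,\rho\rangle=(1+o(1))\log n$ typically. By Lemma \ref{csLem1}, the maximum of $\langle W-\one,X\otimes Y\rangle$ over $X,Y\in\mathcal B_2$ has expectation at most $C\sqrt{\log n}$. So typically $\|\rho\|_\pi\geq(\log n)^{0.45}$, and then $\|\rho\|_\pi^5>100\log^2(n^5)$ for large $n$.
\end{proof}

\section{Systems of many qubits}\label{S:mq}

We conclude with the case of many small factors. Let $D=2^N$, and define $W$ on $(\mathbb C^2)^{\otimes N}$ as in Section \ref{S:gp}. Write $\lambda\cdot\sigma$ for the combination of Pauli matrices with coefficient vector $\lambda\in\mathbb R^3$.

We use a theorem of Zhang and Chitambar \cite{zc} and of Renner \cite{ren}, which extends Werner's model to all measurements. It states that for every measurement $(A_a)$ on $\mathbb C^2$ there are functions $p_a\geq0$ on the unit sphere, with sum $1$, such that $\int p_a(\lambda)(\one+\lambda\cdot\sigma)\,d\lambda=\frac12A_a+\frac14(\tr A_a)\one$. Here $d\lambda$ is the uniform probability measure. Equivalently,
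\begin{equation}\label{mqEq1}
A_a=\int p_a(\lambda)\,(\one+2\lambda\cdot\sigma)\,d\lambda.
\end{equation}

\begin{thm}\label{mqThm1}
Let $N\to\infty$ and put $L=64N\log(5N)$. The random state of parameter $r$ on $N$ qubits is typically local if $r\geq L\,(5/2)^N$, and typically nonlocal if $r\leq(5/2)^N/L$. In particular, the Lebesgue proportion of local states tends to $0$.
\end{thm}

\begin{proof}
Put $V=(5/2)^N/r$ and $u=L/16$. For $\lambda=(\lambda_1,\dots,\lambda_N)$ with each $\lambda_k$ in the unit ball of $\mathbb R^3$, let
$$
Q_\lambda=\bigotimes_{k=1}^N\tfrac12(\one+2\lambda_k\cdot\sigma),\qquad M=\max_\lambda|\langle W-\one,Q_\lambda\rangle|.
$$
We have $\tr Q_\lambda=1$, $|Q_\lambda|^2\leq(5/2)^N$ and $\|Q_\lambda\|\leq(3/2)^N$. The function $\langle W-\one,Q_\lambda\rangle$ is affine in each $\lambda_k$, hence $M$-Lipschitz in each $\lambda_k$. So $M$ is at most twice the maximum over a product of $(2N)^{-1}$-nets, which can be chosen with at most $(5N)^{3N}$ points. By (\ref{aEq4}), typically
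\begin{equation}\label{mqEq2}
M\leq2\sqrt{2uV}+2uV(3/5)^N.
\end{equation}

If $r\geq L(5/2)^N$, then $uV\leq1/16$ and $M<1$. So $D\langle W,Q_\lambda\rangle/\tr W$ is a probability density on the product of $N$ spheres. Using it for $\mu$, together with the functions of (\ref{mqEq1}) at each site, gives a local model for $W/\tr W$.

Now suppose that $V\geq16u$. Let $\Phi$ be the $N$th tensor power of the linear map that fixes $\one$ and multiplies each Pauli matrix by $4/3$. Since $h_2(\lambda\cdot\sigma)=\frac32|\lambda|$, the set $\mathcal A_2$ consists of the operators $\frac12(\one+\frac32\lambda\cdot\sigma)$ with $|\lambda|\leq1$. Thus $\Phi$ carries tensor products of elements of $\mathcal A_2$ to the operators $Q_\lambda$. By Proposition \ref{lmProp1} and (\ref{mqEq2}), every local state $\rho$ satisfies
\begin{equation}\label{mqEq3}
\langle\Phi(W-\one),\rho\rangle\leq M\leq(2^{-1/2}+o(1))V.
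\end{equation}

Consider $F=D^{-1/2}|\Phi^{1/2}(W-\one)|$. The map $\Phi$ has trace $5^N$ and norm $(4/3)^N$. Hence $\E F^2=5^N/(Dr)=V$, and the argument of Lemma \ref{gpLem1} bounds the variance of $F$ by
$$
C(4/3)^N\,\frac{D+r}{Dr^2}=o(V).
$$
Since $\tr W=(1+o(1))D$, it follows that typically
$$
\langle\Phi(W-\one),W/\tr W\rangle=\frac{DF^2+\tr(W-\one)}{\tr W}=(1+o(1))V.
$$
This violates (\ref{mqEq3}). The last assertion is the case $r=2^N$.
\end{proof}

\section{Concluding remarks}\label{S:co}

\begin{rem}[The critical rank for Bell inequalities]
For $m=n$, our results do not decide typical locality when $r$ lies between the orders $n^2/\log^3n$ and $n^2/\log n$. The gap comes from the term $5\log m\;\mathcal B_1$ in (\ref{lmEq2}): a hidden state has Hilbert--Schmidt norm at most $1$, whereas $\mathcal A_m$ has elements whose norm is of order $\log m$. Our Bell inequalities see only the part of a response function that is linear in $\hat u_i$. We expect that inequalities of higher degree will do better, and that $n^2/\log n$ is the correct order.
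\end{rem}

\begin{rem}[Very unequal dimensions]
Condition (\ref{inEq3}) is needed for Lemma \ref{csLem2}, but not for Theorem \ref{hsThm1}. For arbitrary $m$ and $n$, the proof of Corollary \ref{crCor1} shows that random states are typically unsteerable when $r/(n^2+m)\to\infty$. We have not determined the threshold outside the range (\ref{inEq3}).
\end{rem}

\begin{rem}[Distillation]
By \cite{aub} and Corollary \ref{crCor1}, almost all states of $M_n(\mathbb C)\otimes M_n(\mathbb C)$ for large $n$ are local and have nonpositive partial transpose. The existence of undistillable states with nonpositive partial transpose was recently announced in \cite{fai}. It is natural to ask whether undistillability is typical as well.
\end{rem}

\appendix
\section{Facts about Gaussian measures}\label{S:a}

Let $z$ be a standard complex Gaussian vector, let $U=zz^*-\one$, and let $X$ be self-adjoint with eigenvalues $x_i$. Then $\langle X,U\rangle=\sum_ix_i(\xi_i-1)$, where the $\xi_i$ are independent exponential variables of mean $1$. Hence
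\begin{equation}\label{aEq1}
\E\langle X,U\rangle^2=|X|^2,\qquad\E\langle X,U\rangle^4=3|X|^4+6\tr X^4\leq9|X|^4.
\end{equation}
For $\|X\|<1$ we have $\Lambda(X)=\log\E e^{\langle X,U\rangle}=\sum_{k\geq2}\tr X^k/k$. Therefore
\begin{align}
\big|\Lambda(X)-\tfrac12|X|^2\big|&\leq\|X\|\,|X|^2&&\text{if }\|X\|\leq1/2,\label{aEq2}\\
\log\E e^{t\langle X,U\rangle}&\leq\frac{t^2|X|^2}{2(1-t\|X\|)}&&\text{if }0\leq t<1/\|X\|.\label{aEq3}
\end{align}
The following standard results can be found in \cite{asBook} and \cite{blm}.
\begin{enumerate}
\item[(G1)] A locally Lipschitz function $F$ of a standard Gaussian vector has variance at most $\E|\nabla F|^2$. If $F$ is $1$-Lipschitz, then it differs from its median by more than $t$ with probability at most $2e^{-t^2/2}$.
\item[(G2)] A $k\times l$ standard Gaussian matrix $G$ satisfies $\E\|G\|^2\leq C(k+l)$. If $k\leq l$, then $\mathbb P(\|G\|>3\sqrt l)\leq e^{-cl}$. For a standard Gaussian vector in $\mathbb C^m\otimes\mathbb C^n\otimes\mathbb C^r$, the largest modulus of an inner product with a unit product vector has expectation at most $C\sqrt{m+n+r}$.
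\item[(G3)] (Sudakov--Fernique) If the increments of one centered Gaussian process have no larger variance than those of another, then its expected supremum is no larger.
\item[(G4)] Suppose that $\log\E e^{t\eta_i}\leq t^2v/(2(1-bt))$ for $0\leq t<1/b$ and $1\leq i\leq m$. Then $\E\max_i\eta_i\leq\sqrt{2v\log m}+b\log m$, and $\mathbb P(\eta_i>\sqrt{2vu}+bu)\leq e^{-u}$ for all $u>0$.
\end{enumerate}
Applying (\ref{aEq3}) and (G4) to an average of $r$ independent terms, we obtain, for self-adjoint $T$,
\begin{equation}\label{aEq4}
\mathbb P\Big(|\langle W-\one,T\rangle|>\sqrt{2u/r}\;|T|+(u/r)\|T\|\Big)\leq2e^{-u}.
\end{equation}

\end{document}
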